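\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\infty}
\DeclareMathOperator{\diam}{diam}

\title[Critical growth of digits]{The critical growth of digits for the spectrality of infinite convolutions generated by admissible pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
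We determine how fast the digits of a sequence of admissible pairs $(N_n,B_n)$ on the line may grow before the spectrality of its infinite convolution can be lost. Let $s_n$ be the number of $j\le n$ with $\#B_j<N_j$, suppose that $s_n\to\infty$, and let $\varphi$ be a regular increasing function.

First, we prove that the bound $\#B_n\max_{b\in B_n}|b|/N_n=O(\varphi(s_n))$ forces spectrality if and only if $\sum_s 1/(\varphi(s)\log\varphi(s))=\infty$. In particular, all admissible pairs with $\#B_n<N_n$ and digits of size $O(n)$ generate spectral measures. No equi-positivity, tightness or separation is assumed. Next, we show that the same bound forces the no-overlap condition if and only if $\sum_s1/\varphi(s)=\infty$. Finally, we disprove both assertions of a conjecture of An, Fu and Lai.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and admissible pairs}
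We write $e(x)=e^{2\pi ix}$ and $e_\lambda(x)=e(\lambda x)$. Let $\mu$ be a Borel probability measure on $\R$. If $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$, then $\mu$ is a \emph{spectral measure} and $\Lambda$ is a \emph{spectrum} of $\mu$. The subject began with the work of Fuglede \cite{Fuglede} on the relation between such bases and tilings. Jorgensen and Pedersen \cite{JP} discovered that singular continuous measures may also be spectral.

Most known singular examples are built from finite Fourier matrices. Let $N\ge2$ be an integer and let $B\subset\Z$ be finite with $\#B\ge2$. The pair $(N,B)$ is \emph{admissible} if the matrix
\[
\Big[\frac1{\sqrt{\#B}}\,e\Big(\frac{bl}{N}\Big)\Big]_{b\in B,\,l\in L}
\]
is unitary for some $L\subset\Z$, and then $(N,B,L)$ is a \emph{Hadamard triple}. The digits $b\in B$ are distinct modulo $N$, so $\#B\le N$. We call the pair \emph{incomplete} if $\#B<N$. {\L}aba and Wang \cite{LW} proved that the self-similar measure generated by one admissible pair is spectral, and Dutkay, Haussermann and Lai \cite{DHL} proved the corresponding theorem in all dimensions.

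\subsection{Infinite convolutions}
Let $\delta_A$ denote the uniform probability measure on a finite set $A$. The \emph{infinite convolution} of a sequence of admissible pairs $\{(N_n,B_n)\}_{n=1}^\f$ is the weak limit
\begin{equation}\label{mu}
\mu=\delta_{N_1^{-1}B_1}*\delta_{(N_1N_2)^{-1}B_2}*\delta_{(N_1N_2N_3)^{-1}B_3}*\cdots,
\end{equation}
when it exists. Its rescaled tails are
\[
\nu_{>n}=\delta_{N_{n+1}^{-1}B_{n+1}}*\delta_{(N_{n+1}N_{n+2})^{-1}B_{n+2}}*\cdots,\qquad n\ge0,
\]
and $T_n$ denotes the support of $\nu_{>n}$. For $0\le m\le n$, we put
\[
N_{m,n}=N_{m+1}\cdots N_n,\qquad B_{m,n}=\sum_{j=m+1}^nN_{j,n}B_j,
\]
with $N_{m,m}=1$ and $B_{m,m}=\{0\}$. The \emph{no-overlap condition} means that, for each $n$, the sets $N_{0,n}^{-1}(b+T_n)$, $b\in B_{0,n}$, have pairwise intersections of $\mu$-measure zero.

Strichartz \cite{Str} initiated the study of the spectrality of \eqref{mu}, and finding the assumptions under which it holds is the basic problem about these measures, see \cite{AFL,DL,MZ}. It may fail for two simple reasons. If $N_n=2$, $B_1=\{0,1\}$ and $B_n=\{0,3\}$ for $n\ge2$, then no pair is incomplete, and $\mu$ is not spectral, see \cite[Example 9.2]{AFL}. If $N_n=8$ and $B_n=\{0,3^n\}$, then the digits grow exponentially, and $\mu$ is the Bernoulli convolution of ratio $3/8$, which is not spectral by a theorem of Dai \cite{Dai}.

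The general positive results keep the digits at the scale of $N_n$. In 2019, An, Fu and Lai \cite{AFL} proved spectrality when $B_n\subset\{0,\dots,N_n-1\}$ and $\liminf\#B_n<\f$. Li, Miao and Wang \cite{LMW} studied sequences chosen from finitely many pairs. Liu, Lu and Zhou \cite{LLZ} proved spectrality when infinitely many pairs are incomplete and the \emph{digit bounded condition} (DBC)
\begin{equation}\label{DBC}
\sup_n\#B_n<\f,\qquad \sup_n\max_{b\in B_n}\frac{|b|}{N_n}<\f
\end{equation}
holds. Miao and Zhao \cite{MZ,MZ2} allowed a summable proportion of arbitrarily large digits, under a concentration hypothesis along a subsequence.

These results rest on finding an \emph{equi-positive} subsequence of tails, which in \cite{AFL} means that
\begin{equation}\label{equi}
\inf_j\inf_{x\in[0,1]}\sup_{k\in\Z}|\hat\nu_{>n_j}(x+k)|>0.
\end{equation}
When the supports are not uniformly bounded, one also requires the lower bound to persist on intervals of a fixed length, with $k=0$ near $x=0$. This is impossible if the tails spread out, as they usually do when the digits grow. The following question is therefore left open, even for $N_n=4$ and $B_n=\{0,d_n\}$ with $d_n$ odd.

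\begin{question}
\emph{How fast may the digits grow if every sequence of admissible pairs with infinitely many incomplete terms is to generate a spectral measure?}
\end{question}

For digits outside $\{0,\dots,N_n-1\}$, An, Fu and Lai proposed the following description in \cite[Conjecture 9.3]{AFL}.

\begin{conjecture}
\emph{Let $\{(N_n,B_n)\}_{n=1}^\f$ be admissible pairs with $\gcd(B_n)=1$ for all $n$, and let $\mu$ have compact support. Then $\mu$ satisfies the no-overlap condition, and $\mu$ is spectral if and only if $\{\nu_{>n}\}$ has an equi-positive subsequence.}
\end{conjecture}

We answer the question by a necessary and sufficient series test, and we show that both assertions of the conjecture are false.

\section{Main results}\label{sec_main}

We measure growth against the number of incomplete pairs,
\[
s_n=\#\{1\le j\le n:\#B_j<N_j\}.
\]
A \emph{gauge} is a function $\varphi:\{0,1,2,\dots\}\to[3,\f)$ such that $\varphi(s)\le\varphi(s+1)\le\frac32\varphi(s)$ for all $s$. We say that $\{(N_n,B_n)\}_{n=1}^\f$ satisfies the \emph{digit growth condition} (DGC) with gauge $\varphi$ if
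\begin{equation}\label{DGC}
s_n\to\f\qquad\text{and}\qquad \#B_n\cdot\max_{b\in B_n}\frac{|b|}{N_n}=O(\varphi(s_n)).
\end{equation}
Thus DGC controls the product of the two quantities in \eqref{DBC}. It implies $\max_{b\in B_n}|b|/N_{0,n}=O((3/4)^n)$, so $\mu$ exists and has compact support.

Our main conclusion identifies the gauges which force spectrality.

\begin{theorem}\label{thm_spectral}
Given a gauge $\varphi$, the following statements are equivalent:
\begin{enumerate}[\rm(i)]
\item every sequence of admissible pairs satisfying DGC with gauge $\varphi$ generates a spectral measure;
\item $\displaystyle\sum_{s=1}^\f\frac1{\varphi(s)\log\varphi(s)}=\f$.
\end{enumerate}
If {\rm(ii)} holds, each such measure has a spectrum $\Lambda\subset\Z$ such that $t\Lambda$ is also a spectrum for every integer $t$ coprime to all $N_n$. If {\rm(ii)} fails, there is a non-spectral example with $N_n\in\{2,4\}$ and $\#B_n=2$ for all $n$.
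\end{theorem}

The constant gauge gives the theorem of \cite{LLZ} quoted above. Gauges of order $s$ or $s\log\log s$ still force spectrality, while a gauge of order $s(\log s)^\varepsilon$ does not, for any $\varepsilon>0$. Taking $\varphi(s)=s+3$, we obtain the following statement.

\begin{corollary}\label{cor_linear}
Let $\{(N_n,B_n)\}_{n=1}^\f$ be admissible pairs with $\#B_n<N_n$ for all $n$. If $\max_{b\in B_n}|b|=O(n)$, or more generally if $\#B_n\max_{b\in B_n}|b|=O(nN_n)$, then $\mu$ exists and is a spectral measure.
\end{corollary}

Here $n$ cannot be replaced by $n(\log n)^{1+\varepsilon}$, see Example \ref{ex_nonspectral}. We do not determine the exact power of the logarithm for this smaller class, in which every pair is incomplete.

Next, we show that overlaps have a different threshold.

\begin{theorem}\label{thm_overlap}
Given a gauge $\varphi$, the following statements are equivalent:
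\begin{enumerate}[\rm(i)]
\item the no-overlap condition holds for every sequence of admissible pairs satisfying DGC with gauge $\varphi$;
\item $\displaystyle\sum_{s=1}^\f\frac1{\varphi(s)}=\f$.
\end{enumerate}
If {\rm(ii)} holds, then $\nu_{>n}(T_n+k)=0$ for all $n\ge0$ and $k\in\Z\setminus\{0\}$. If {\rm(ii)} fails, there is an overlapping example with $0\in B_n\subset[0,2N_n)$ and $\gcd(B_n)=1$ for all $n$.
\end{theorem}

The last statement disproves the first assertion of the conjecture, and Example \ref{ex_equi} disproves the second. For a gauge of order $s\log s$, the two theorems give a non-spectral measure none of whose tails overlaps a non-zero integer translate of itself. So the logarithm in Theorem \ref{thm_spectral} records an obstruction which overlaps do not detect.

Finally, a summable proportion of the digits may be left unrestricted, as in \cite{MZ,MZ2}. The support need not then be compact.

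\begin{corollary}\label{cor_remainder}
Let $\{(N_n,B_n')\}_{n=1}^\f$ be admissible pairs satisfying DGC with a gauge as in Theorem \ref{thm_spectral}{\rm(ii)}. Let $B_n$ be obtained by adding multiples of $N_n$ to some elements of $B_n'$, where
\[
\sum_{n=1}^\f\frac{\#(B_n\setminus B_n')}{\#B_n}<\f.
\]
Then the infinite convolution of $\{(N_n,B_n)\}_{n=1}^\f$ exists and is a spectral measure.
\end{corollary}

In Section \ref{sec_trees}, we reduce spectrality to a hitting problem for a Markov chain on the circle. In Section \ref{sec_suff}, we prove the main new estimate, Proposition \ref{prop_mixing}, which uses the least periods of the digit sets to bound the mixing rate of this chain. The sufficiency parts of both theorems follow from it. Section \ref{sec_nec} contains the necessity parts, and Section \ref{sec_ex} gives examples.

\section{Trees of frequencies and transfer operators}\label{sec_trees}

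\subsection{Trees of frequencies}
For a probability measure $\eta$ and a countable set $\Lambda\subset\R$, we write
\[
\hat\eta(x)=\int e(-xy)\,d\eta(y),\qquad Q_{\eta,\Lambda}(x)=\sum_{\lambda\in\Lambda}|\hat\eta(x+\lambda)|^2.
\]
By the criterion of Jorgensen and Pedersen \cite{JP}, the family $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\eta)$ if and only if $Q_{\eta,\Lambda}\le1$, and $\Lambda$ is a spectrum if and only if $Q_{\eta,\Lambda}\equiv1$.

In this section, $\{(N_n,B_n)\}_{n=1}^\f$ is any sequence of admissible pairs for which $\mu$ exists. The set $B_{m,n}$ has $\#B_{m+1}\cdots\#B_n$ elements, and they are distinct modulo $N_{m,n}$. We put
\[
\mu_{m,n}=\delta_{N_{m,n}^{-1}B_{m,n}},\qquad \rho_{m,n}=\frac{\#B_{m,n}}{N_{m,n}},
\]
so that $\hat\nu_{>m}(x)=\hat\mu_{m,n}(x)\,\hat\nu_{>n}(x/N_{m,n})$.

Describing orthogonal sets by trees goes back to \cite{DHS,DaHL}, and modifying a finite spectrum level by level is the method of \cite{DHL,AFL}. We use the following version. An \emph{$(n,n)$-tree} is a set consisting of one integer. For $m<n$, an \emph{$(m,n)$-tree} is a set $\bigcup_{l\in L}(l+N_{m+1}\Lambda_l)$, where $(N_{m+1},B_{m+1},L)$ is a Hadamard triple and each $\Lambda_l$ is an $(m+1,n)$-tree. An integer translate of a tree is a tree. By induction, if $\Lambda$ is an $(m,n)$-tree and the $\Lambda_\lambda$ are $(n,p)$-trees, then
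\begin{equation}\label{glue}
\Lambda'=\bigcup_{\lambda\in\Lambda}(\lambda+N_{m,n}\Lambda_\lambda)
\end{equation}
is a disjoint union and is an $(m,p)$-tree. Since $\hat\mu_{m,n}$ has period $N_{m,n}$,
\begin{equation}\label{glueQ}
Q_{\nu_{>m},\Lambda'}(x)=\sum_{\lambda\in\Lambda}|\hat\mu_{m,n}(x+\lambda)|^2\,Q_{\nu_{>n},\Lambda_\lambda}\Big(\frac{x+\lambda}{N_{m,n}}\Big).
\end{equation}
The same identity for finite convolutions shows that an $(m,n)$-tree is a spectrum of $\mu_{m,n}$. Hence it gives an orthonormal family in $L^2(\nu_{>m})$. Choosing $0\in\Lambda_\lambda$ in \eqref{glue}, we see that it is contained in an $(m,p)$-tree for every $p\ge n$.

We define
\[
V_m(x)=\sup\big\{Q_{\nu_{>m},\Lambda}(x):\ \Lambda\text{ is an $(m,n)$-tree for some }n\ge m\big\}.
\]
This function has period $1$, and $|\hat\nu_{>m}|^2\le V_m\le1$.

\begin{proposition}\label{prop_greedy}
If $c=\liminf_{m\to\f}\inf_xV_m(x)>0$, then $\mu$ has a spectrum in $\Z$. Countably many infinite convolutions with this property and with the same trees have a common spectrum in $\Z$.
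\end{proposition}

\begin{proof}
Fix $x\in\R$ and a $(0,n)$-tree $\Lambda$, and suppose that $\delta=1-Q_{\mu,\Lambda}(x)>0$. Since $\Lambda$ is finite, we may choose $p\ge n$ such that $V_p>c/2$ everywhere and $Q_{\mu_{0,p},\Lambda}(x)\le1-\delta/2$. Enlarge $\Lambda$ to a $(0,p)$-tree $\Lambda\cup\Gamma$, with $\Gamma\cap\Lambda=\emptyset$. Then $Q_{\mu_{0,p},\Gamma}(x)\ge\delta/2$.

For each $\gamma\in\Gamma$, choose a $(p,p')$-tree $\Lambda_\gamma$ with $Q_{\nu_{>p},\Lambda_\gamma}((x+\gamma)/N_{0,p})\ge c/2$. By enlarging these trees, we may use the same $p'$ for all $\gamma$. For each $\lambda\in\Lambda$, choose a $(p,p')$-tree containing $0$. Then \eqref{glue} gives a tree $\Lambda'\supset\Lambda$, and by \eqref{glueQ},
\[
1-Q_{\mu,\Lambda'}(x)\le(1-c/4)\,\delta.
\]

We repeat this step along a list in which every rational $x$ occurs infinitely often. The union $\Lambda^*$ of the resulting increasing trees gives an orthonormal family, and $Q_{\mu,\Lambda^*}(x)=1$ for rational $x$. Hence its closed span contains $e_{-x}$ for every rational $x$. These functions span a dense subspace of $L^2(\mu)$, so $\Lambda^*$ is a spectrum. For countably many measures, we list all pairs consisting of a measure and a rational number.
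\end{proof}

\subsection{Transfer operators}
Transfer operators and their Markov chains are classical tools for proving completeness, see \cite{CR,JP,LW,DJ}. We use the operator obtained by averaging over all translates of a finite spectrum. For a function $g$ on $\R/\Z$, let
\[
P_{m,n}g(x)=\rho_{m,n}\sum_{r=0}^{N_{m,n}-1}|\hat\mu_{m,n}(x+r)|^2\,g\Big(\frac{x+r}{N_{m,n}}\Big).
\]
These operators are positive, and $P_{m,n}P_{n,p}=P_{m,p}$. We also put
\[
A_{m,n}=B_{m,n}+N_{m,n}\Z,\qquad
\theta_{m,n}(k)=\frac{\#\{b\in B_{m,n}:b+k\in A_{m,n}\}}{\#B_{m,n}}.
\]

\begin{proposition}\label{prop_transfer}
For $m\le n$, we have $V_m\ge P_{m,n}V_n$. Moreover, for $k\in\Z$,
\begin{equation}\label{carry}
P_{m,n}e_k=\frac1{\#B_{m,n}}\sum_{\substack{b,b'\in B_{m,n},\ l\in\Z\\ b+k=b'+N_{m,n}l}}e_l.
\end{equation}
In particular, $P_{m,n}1=1$, and the Fourier coefficients of $P_{m,n}e_k$ are non-negative with sum $\theta_{m,n}(k)$.
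\end{proposition}

\begin{proof}
By \eqref{glueQ}, every $(m,n)$-tree $\Lambda$ satisfies
\[
V_m(x)\ge\sum_{\lambda\in\Lambda}|\hat\mu_{m,n}(x+\lambda)|^2\,V_n\Big(\frac{x+\lambda}{N_{m,n}}\Big).
\]
We average this over the trees $\Lambda+t$, $0\le t<N_{m,n}$. Each residue modulo $N_{m,n}$ occurs $\#B_{m,n}$ times, which gives the first statement. Formula \eqref{carry} follows by expanding $|\hat\mu_{m,n}|^2$ and summing over $r$. For each $b$ there is at most one pair $(b',l)$ in the sum, and there is one exactly when $b+k\in A_{m,n}$.
\end{proof}

\section{Infinite convolutions satisfying the digit growth condition}\label{sec_suff}

In this section, we assume DGC. Multiplying $\varphi$ by a large constant does not affect either series test, so we may suppose that
\begin{equation}\label{norm}
\frac{\#B_n}{N_n}\diam B_n\le D_n,\qquad\text{where }D_n=\varphi(s_n).
\end{equation}
Since $D_{n+1}\le\frac32D_n$, it follows that
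\begin{equation}\label{diam}
\diam T_n=\sum_{j\ge1}\frac{\diam B_{n+j}}{N_{n,n+j}}\le\sum_{j\ge1}\frac{D_{n+j}}{2^j}\le3D_n.
\end{equation}
An incomplete pair has $\#B\le N/2$, as observed in \cite[Lemma 2.3]{MZ3}. Indeed, the characters indexed by $L$ are orthogonal on $\Z/N\Z$ and on $B$, hence on the complement of $B$, which gives $\#L\le N-\#B$. Therefore
\begin{equation}\label{density}
\rho_{m,n}\le2^{-(s_n-s_m)}.
\end{equation}
We write
\[
H(s,s')=\sum_{v=s}^{s'}\frac1{\varphi(v)},\qquad K=180,\qquad C_0=64K.
\]

The following estimate is used in the proofs of both theorems.

\begin{proposition}\label{prop_mixing}
Let $m\le n$. For $m\le j\le n$, let $f_j:\Z\to[0,1]$ vanish outside $[-r_j,r_j]$, where $r_j\ge0$, and put $\sigma_j=\sum_{k\ne0}f_j(k)$. Suppose that
\begin{enumerate}[\rm(a)]
\item $r_n\le KD_n$, and $N_jr_{j-1}\le r_j+\diam B_j$ for $m<j\le n$;
\item $\sigma_i\le\sum_{k\ne0}\theta_{i,j}(k)f_j(k)$ for $m\le i\le j\le n$.
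\end{enumerate}
Then $\sigma_m\le C_0/H(s_m,s_n)$.
\end{proposition}

\begin{proof}
If $r_j\le KD_j$, then (a) and \eqref{norm} give $\#B_j\,r_{j-1}\le(K+1)D_j$, and hence $r_{j-1}\le\frac34(K+1)D_{j-1}\le KD_{j-1}$. By downward induction,
\begin{equation}\label{rj}
\#B_j\,r_{j-1}\le2KD_j\qquad(m<j\le n).
\end{equation}
By (b), $\sigma_j$ is non-decreasing in $j$. We may assume that $\sigma_m>0$.

Let $p_{i,j}$ be the least positive period of the set $A_{i,j}$. We have $A_{i,i}=\Z$ and $A_{i,j}=N_jA_{i,j-1}+B_j$, so
\begin{equation}\label{period}
p_{i,i}=1,\qquad p_{i,j}\le N_jp_{i,j-1}.
\end{equation}
The set $A_{i,j}$ has density $\rho_{i,j}$, so it consists of $\rho_{i,j}p_{i,j}$ residue classes modulo $p_{i,j}$. If $k$ is not a period, translation by $k$ moves at least one of these classes out of $A_{i,j}$. Hence
\begin{equation}\label{loss}
\theta_{i,j}(k)\le1-\frac1{\rho_{i,j}p_{i,j}}\qquad\text{whenever }p_{i,j}\nmid k.
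\end{equation}
The regularity of $\varphi$ also gives
\begin{equation}\label{Hbound}
H(s_i,s_j)\le2^{s_j-s_i+1}/D_j.
\end{equation}

We prove that $1/\sigma_i\ge H(s_i,s_n)/C_0$ by downward induction on $i$. Fix $i$ with $m\le i\le n$, and consider two cases.

Case (i): $\sigma_ip_{i,j}\le4r_j$ for all $j$ with $i\le j\le n$. Since $\sigma_i\le2r_i$, this inequality always holds for $j=i$, so this case includes $i=n$. By \eqref{density} and $\rho_{i,n}p_{i,n}\ge1$,
\[
2^{s_n-s_i}\le p_{i,n}\le4KD_n/\sigma_i.
\]
By \eqref{Hbound}, we get $1/\sigma_i\ge H(s_i,s_n)/(8K)$.

Case (ii): there is a least $j$ with $i<j\le n$ and $\sigma_ip_{i,j}>4r_j$. The interval $[-r_j,r_j]$ contains at most $2r_j/p_{i,j}<\sigma_i/2\le\sigma_j/2$ non-zero multiples of $p_{i,j}$. Since $f_j\le1$, it follows that
\begin{equation}\label{half}
\sum_{p_{i,j}\nmid k}f_j(k)\ge\frac{\sigma_j}2.
\end{equation}
On the other hand, $\sigma_ip_{i,j-1}\le4r_{j-1}$. By \eqref{period}, \eqref{density} and \eqref{rj},
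\[
\rho_{i,j}p_{i,j}\le\rho_{i,j-1}\,\#B_j\,p_{i,j-1}\le2^{1-(s_j-s_i)}\,\frac{8KD_j}{\sigma_i}.
\]
Combining this with (b), \eqref{loss} and \eqref{half}, we obtain
\[
\sigma_i\le\sigma_j-\frac{2^{s_j-s_i}}{32KD_j}\,\sigma_i\sigma_j.
\]
We divide by $\sigma_i\sigma_j$, and use \eqref{Hbound} and the induction hypothesis for $j$:
\[
\frac1{\sigma_i}\ge\frac1{\sigma_j}+\frac{H(s_i,s_j)}{64K}\ge\frac{H(s_j,s_n)+H(s_i,s_j)}{C_0}\ge\frac{H(s_i,s_n)}{C_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_overlap}, sufficiency]
Let $f_j(k)=\nu_{>j}(T_j+k)$ and $r_j=\diam T_j$. Condition (a) follows from \eqref{diam}. To check (b), note that $\nu_{>i}$ is the law of $(b+Y)/N_{i,j}$, where $b$ is uniform on $B_{i,j}$ and $Y$ is independent of $b$ with law $\nu_{>j}$. If this point lies in $T_i+l$, then $Y\in T_j+k$, where $b+k=b'+N_{i,j}l$ for some $b'\in B_{i,j}$. If $l\ne0$, then $k\ne0$. The pair $(b,k)$ determines $l$, so summing over $l\ne0$ gives (b).

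Letting $n\to\f$ in Proposition \ref{prop_mixing}, we get $\sigma_m=0$ for every $m$. Thus $\mu$-almost every point belongs to only one of the sets $N_{0,m}^{-1}(b+T_m)$.
\end{proof}

Next, we apply Proposition \ref{prop_mixing} to the transfer operators. For a trigonometric polynomial $u$, we write $a(u)=\hat u(0)$ for its mean.

\begin{corollary}\label{cor_mixing}
Let $u\ge0$ be a non-zero trigonometric polynomial with non-negative Fourier coefficients and degree at most $KD_n$. Then $a(P_{m,n}u)$ is non-increasing in $m\le n$, and
\[
\Big|\frac{P_{m,n}u(x)}{a(P_{m,n}u)}-1\Big|\le\frac{C_0}{H(s_m,s_n)}\qquad\text{for all }x.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop_transfer}, each $u_j=P_{j,n}u$ is non-negative and has non-negative coefficients. For $i\le j$, we have
\[
a(u_i)\ge a(u_j)>0,\qquad \sum_{k\ne0}\hat u_i(k)\le\sum_{k\ne0}\theta_{i,j}(k)\hat u_j(k).
\]
Since $u_j\ge0$, the function $f_j=\hat u_j/a(u_j)$ takes values in $[0,1]$, and these inequalities give (b). By \eqref{carry}, condition (a) holds with $r_j=\deg u_j$. Finally, $|u_m(x)/a(u_m)-1|\le\sigma_m$.
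\end{proof}

We now estimate a hitting probability by the weighted second moment method, in the form used for Markov chains in \cite{BPP}. We write $\|x\|$ for the distance from $x$ to $\Z$, and
\[
F_R(x)=\Big(\frac{\sin\pi Rx}{R\sin\pi x}\Big)^2=\sum_{|k|<R}\frac{R-|k|}{R^2}\,e(kx)
\]
for integers $R\ge2$. Then $F_R(x)\le\min\{1,(2R\|x\|)^{-2}\}$. For $0\le j,k\le R$, both $R-j$ and $R-|k-j|$ are at least $\min\{j,R-j\}$. Hence, for $|k|\le R$,
\begin{equation}\label{fejer}
\widehat{F_R^2}(k)\ge\frac1{R^4}\sum_{j=0}^R\min\{j,R-j\}^2\ge\frac1{16R}\ge\frac1{16}\hat F_R(k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_spectral}, sufficiency]
We show that
\begin{equation}\label{goal}
V_m(x)\ge c\qquad\text{for all }m\ge0\text{ and }x\in\R,
\end{equation}
with an absolute constant $c>0$. Fix $m$ and $x$. Let $\{x_n\}_{n\ge m}$ be the Markov chain on $\R/\Z$ with $x_m=x$ and transition operators $P_{n-1,n}$. By Proposition \ref{prop_transfer}, $V_n(x_n)$ is a non-negative supermartingale.

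Let $I_n=\{y:\|y\|\le1/(18D_n)\}$. If $|y|\le1/(18D_n)$, then \eqref{diam} gives
\[
|\hat\nu_{>n}(y)|^2=\iint\cos2\pi y(z-z')\,d\nu_{>n}(z)\,d\nu_{>n}(z')\ge\cos\frac\pi3=\frac12.
\]
So $V_n\ge1/2$ on $I_n$, and the maximal inequality for supermartingales yields
\begin{equation}\label{hit}
V_m(x)\ge\tfrac12\,\PP(x_n\in I_n\text{ for some }n\ge m).
\end{equation}

First, we estimate a first moment. Put
\[
g_n=F_{\lceil90D_n\rceil},\qquad\psi_n=g_n\mathbf 1_{I_n},\qquad a_n=a(P_{m,n}g_n).
\]
Outside $I_n$ we have $g_n\le1/100$, and therefore $g_n^2-g_n/100\le\psi_n\le g_n$ everywhere. By \eqref{fejer} and \eqref{carry}, $a(P_{m,n}g_n^2)\ge a_n/16$. Both $g_n$ and $g_n^2$ satisfy the assumptions of Corollary \ref{cor_mixing}, and $H(s_m,s_n)\to\f$. For all $n$ with $H(s_m,s_n)\ge2C_0$, we get
\begin{equation}\label{first}
\E\,\psi_n(x_n)\ge\frac12\cdot\frac{a_n}{16}-\frac32\cdot\frac{a_n}{100}\ge\frac{a_n}{64}.
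\end{equation}
The same corollary gives, for $m\le i\le n$ and all $y$,
\begin{equation}\label{second}
P_{i,n}\psi_n(y)\le P_{i,n}g_n(y)\le a_n\Big(1+\frac{C_0}{H(s_i,s_n)}\Big).
\end{equation}

Next, let $n(s)$ be the index of the $s$-th incomplete pair, and let $\omega_s=1/(\varphi(s)\log\varphi(s))<1$. Since $\sum\omega_s=\f$, there is a finite interval $J$ of integers such that $1\le\sum_{s\in J}\omega_s\le2$ and \eqref{first} holds for all $n=n(s)$, $s\in J$. Define
\[
Z_s=\frac{\omega_s}{a_{n(s)}}\,\psi_{n(s)}(x_{n(s)}),\qquad Z=\sum_{s\in J}Z_s.
\]
Then $\E Z\ge1/64$. Since $Z^2\le2\sum_{s\le s'}Z_sZ_{s'}$, the Markov property and \eqref{second} give
\begin{equation}\label{Z2}
\E Z^2\le2\,\E Z\cdot\max_{s\in J}\sum_{s'\in J,\ s'\ge s}\omega_{s'}\Big(1+\frac{C_0}{H(s,s')}\Big).
\end{equation}
Fix $s\in J$. The terms with $H(s,s')>1$ contribute at most $2$ to $\sum\omega_{s'}/H(s,s')$. For the other terms, note that $H(s,s)=1/\varphi(s)$ and that $H(s,s')$ increases by $1/\varphi(s')$ at $s'$. Comparing with $\int dh/h$, we have
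\[
\sum_{s'\ge s,\ H(s,s')\le1}\frac{\omega_{s'}}{H(s,s')}
\le\frac1{\log\varphi(s)}\sum_{s'\ge s,\ H(s,s')\le1}\frac{1}{\varphi(s')H(s,s')}
\le\frac{1+\log\varphi(s)}{\log\varphi(s)}\le2.
\]
Thus \eqref{Z2} gives $\E Z^2\le(4+8C_0)\E Z$. By the Cauchy--Schwarz inequality,
\[
\PP(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac1{64(4+8C_0)}.
\]
If $Z>0$, then $x_n\in I_n$ for some $n$. So \eqref{goal} follows from \eqref{hit}, and $\mu$ is spectral by Proposition \ref{prop_greedy}.

Finally, let $t$ be coprime to all $N_n$. The Galois automorphism $e(1/N_n)\mapsto e(t/N_n)$ shows that $(N_n,tB_n,L)$ is a Hadamard triple exactly when $(N_n,B_n,L)$ is. Hence the sequences $\{(N_n,tB_n)\}_{n=1}^\f$ all have the same trees, and they all satisfy DGC. By Proposition \ref{prop_greedy}, their infinite convolutions have a common spectrum $\Lambda\subset\Z$. This means that each $t\Lambda$ is a spectrum of $\mu$.
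\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_remainder}]
We couple the digits, as in \cite{MZ2}. Let $b_n'\in B_n'$ be independent and uniform, and let $b_n\in B_n$ be congruent to $b_n'$ modulo $N_n$. By the Borel--Cantelli lemma, almost surely $b_n=b_n'$ for all large $n$. Hence $Y_m=\sum_{n>m}b_n/N_{m,n}$ converges together with $Y_m'=\sum_{n>m}b_n'/N_{m,n}$, so $\mu$ exists. Moreover, $\varepsilon_m=\PP(Y_m\ne Y_m')\to0$.

The two sequences have the same trees. Given an $(m,n)$-tree $\Lambda$, split $\E\,e(-(x+\lambda)Y_m)$ and $\E\,e(-(x+\lambda)Y_m')$ according to whether $Y_m=Y_m'$. The parts where $Y_m=Y_m'$ agree. By Bessel's inequality, each of the other two parts has norm at most $\sqrt{\varepsilon_m}$ in $\ell^2(\Lambda)$. Applying \eqref{goal} to $\{(N_n,B_n')\}$, we get $\sqrt{V_m}\ge\sqrt c-2\sqrt{\varepsilon_m}$, and Proposition \ref{prop_greedy} applies.
\end{proof}

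\section{Non-spectral measures generated by special digit sets}\label{sec_nec}

In this section, we prove the necessity of the two series tests. For $2\le q<M$ with $q\mid M$, let $\langle j\rangle_q\in\{0,\dots,q-1\}$ be the remainder of $j$ modulo $q$, and put
\begin{align*}
C(M,q)&=\{j+2M\langle j\rangle_q:0\le j<M\}\\
&=q\{0,1,\dots,M/q-1\}+(2M+1)\{0,1,\dots,q-1\}.
\end{align*}
This set is congruent to $\{0,\dots,M-1\}$ modulo $2M$. Hence $(2M,C(M,q))$ is an incomplete admissible pair, with $L=2\{0,\dots,M-1\}$. If $M=2^\alpha$ and $q=2^\beta$, we may replace it, without changing the infinite convolution, by the block of admissible pairs
\begin{equation}\label{block}
(4,\{0,1\}),\quad
\underbrace{(2,\{0,1\}),\ \dots}_{\alpha-\beta-1\text{ times}},\quad
\underbrace{(2,\{0,2M+1\}),\ \dots}_{\beta\text{ times}}.
\end{equation}
Only the first pair of this block is incomplete.

The next proposition attaches a random process to an arbitrary spectrum.

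\begin{proposition}\label{prop_process}
Let $2\le q_s<M_s$ be powers of $2$. Suppose that the infinite convolution $\mu$ of $\{(2M_s,C(M_s,q_s))\}_{s=1}^\f$ exists and is spectral. Then there is a process $\{x_s\}_{s\ge0}$ in $\R/\Z$, adapted to a filtration $\{\mathcal F_s\}$, such that $x_0=1/2$, $q_s\|x_s\|\to0$ almost surely, and
\begin{equation}\label{moment}
\E[e(kx_s)\mid\mathcal F_{s-1}]=\Big(1-\frac k{q_s}\Big)e(-kx_{s-1})+\Big(\frac k{q_s}+\frac{k(\zeta_s-1)}{M_s}\Big)e((q_s-k)x_{s-1})
\end{equation}
for $1\le k\le q_s$. Here $\zeta_s$ is a random variable of modulus $1$ which does not depend on $k$.
\end{proposition}

\begin{proof}
Using \eqref{block}, we write $\mu$ as the infinite convolution of pairs $(N_n,\{0,d_n\})$ with $N_n\in\{2,4\}$ and $d_n$ odd. The zero set of $\hat\mu$ is
\[
\bigcup_{n\ge1}\frac{N_{0,n}}{2d_n}(2\Z+1).
\]
The set with $n=1$ is $2+4\Z$, and all other zeros are rationals with $2$-adic valuation at least $2$.

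Let $\Lambda$ be a spectrum, translated so that $0\in\Lambda$. We claim that $\Lambda\subset\Z$. If no element of $\Lambda$ has valuation $1$, then $\Lambda$ is already orthogonal for the convolution $\eta$ of the factors with $n\ge2$. In that case, for small $x\ne0$,
\[
Q_{\mu,\Lambda}(x)\le Q_{\eta,\Lambda}(x)-\sin^2(\pi x/4)|\hat\eta(x)|^2<1,
\]
which is impossible. So some $\lambda_*\in\Lambda$ lies in $2+4\Z$. For every $\lambda\in\Lambda$, one of $\lambda$ and $\lambda-\lambda_*$ is a zero of valuation $1$, and hence is an integer. This proves the claim.

Let $\Pi_0=1$ and $\Pi_s=(2M_1)\cdots(2M_s)$. Each block begins with the base $4$, so no zero of $\hat\mu$ has the same valuation as $\Pi_{s-1}$. Hence elements of $\Lambda$ which are congruent modulo $\Pi_{s-1}$ are congruent modulo $2\Pi_{s-1}$.

We choose nested random residue classes $\lambda_s+\Pi_s\Z$, starting from $\Z$, and put $x_s=(\frac12+\lambda_s)/\Pi_s\bmod1$. Given the class modulo $\Pi_{s-1}$, take a subclass modulo $2\Pi_{s-1}$ which contains all its elements of $\Lambda$, using a fixed rule if there are none. This subclass splits into $M_s$ classes modulo $\Pi_s$, and the corresponding values of $x_s$ form a coset of $M_s^{-1}\Z/\Z$. We select among them with probabilities $|\hat\delta_{C(M_s,q_s)}(x_s)|^2$. These sum to $1$, because $C(M_s,q_s)$ is a complete residue system modulo $M_s$. Let $\mathcal F_s$ be generated by the first $s$ choices.

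For $\lambda\in\Lambda$, the probability that all the chosen classes contain $\lambda$ is $|\hat\mu(\frac12+\lambda)|^2$. These events are disjoint, and their total probability is $Q_{\mu,\Lambda}(1/2)=1$. On each of them, $q_s\|x_s\|\le|\frac12+\lambda|/\Pi_{s-1}\to0$.

It remains to verify \eqref{moment}. Write $M=M_s$, $q=q_s$ and $c_j=j+2M\langle j\rangle_q$. The number $\zeta_s=e(Mx_s)$ is $\mathcal F_{s-1}$-measurable, and $\zeta_s^2=e(x_{s-1})$. Summing over the coset, we get
\[
\E[e(kx_s)\mid\mathcal F_{s-1}]=\frac1M\sum_{j=0}^{M-1}\zeta_s^{(c_j+k-c_{j'})/M},\qquad j'=\langle j+k\rangle_M.
\]
The exponent is $-2k$ when $\langle j\rangle_q+k<q$, which holds for a proportion $1-k/q$ of the indices. It is $2(q-k)+1$ for the $k$ indices $j\ge M-k$, and it is $2(q-k)$ for the others. This gives \eqref{moment}.
\end{proof}

To show that the process need not approach $0$, we use the truncated logarithmic potential
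\[
G_q(x)=\sum_{k=1}^{q-1}\frac{\cos2\pi kx}{k}.
\]
Splitting the sum at $k=1/\|x\|$ and summing the second part by parts gives the standard estimate
\begin{equation}\label{G}
\big|G_q(x)-\log\min\{q,1/\|x\|\}\big|\le C_1,
\end{equation}
with an absolute constant $C_1$.

\begin{proof}[Proof of Theorem \ref{thm_spectral}, necessity]
Suppose that $\sum1/(\varphi(s)\log\varphi(s))<\f$, so that $\varphi(s)\to\f$. Let $h$ be a large integer. For $s\ge1$, let $M_s$ be the largest power of $2$ not exceeding $\varphi(s+h)$, and let $q_s$ be the largest number of the form $2^{2^i}$ with $q_s^5\le M_s$. Then $q_s^{10}>M_s$ and $M_s\le M_{s+1}\le2M_s$, so $q_{s+1}\in\{q_s,q_s^2\}$. We fix $h$ so large that
\begin{equation}\label{small}
\frac{\log2+4C_1}{\log q_1}+\sum_{s=1}^\f\frac4{M_s\log q_s}<1.
\end{equation}
Concatenate the blocks \eqref{block} for $(M_s,q_s)$, $s\ge1$. In the $s$-th block we have $s_n=s$, and the digits are at most $2M_s+1\le3(3/2)^h\varphi(s)$. So DGC holds. Assume that the infinite convolution is spectral, and let $\{x_s\}$ be given by Proposition \ref{prop_process}. Then
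\[
\tau=\min\{s\ge1:\|x_s\|\le1/q_s\}
\]
is finite almost surely.

Divide \eqref{moment} by $k$, sum over $1\le k<q_s$, and take real parts. The terms with the factor $1/q_s$ cancel, and we obtain
\begin{equation}\label{drift}
\begin{split}
\E[G_{q_s}(x_s)\mid\mathcal F_{s-1}]-G_{q_s}(x_{s-1})
&=\frac1{M_s}\operatorname{Re}\Big((\zeta_s-1)\sum_{k=1}^{q_s-1}e(kx_{s-1})\Big)\\
&\le\frac2{M_s}\Big(1+\Big|\frac{\sin\pi q_sx_{s-1}}{\sin\pi x_{s-1}}\Big|\Big).
\end{split}
\end{equation}
For $s=1$, the quotient is $0$. For $s\ge2$, on the event $\{\tau\ge s\}$ we have $|\sin\pi x_{s-1}|\ge1/q_{s-1}$. Since $q_{s-1}\mid q_s$, the quotient is then at most $q_s|\sin\pi q_{s-1}x_{s-1}|$. Taking $k=q_{s-1}$ in \eqref{moment} at step $s-1$ gives $\E\sin^2(\pi q_{s-1}x_{s-1})\le q_{s-1}/M_{s-1}$. Hence
\[
\E\big[q_s|\sin\pi q_{s-1}x_{s-1}|\big]\le q_{s-1}^2\sqrt{q_{s-1}/M_{s-1}}\le1,
\]
and \eqref{drift} yields
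\begin{equation}\label{drift2}
\E\big[\mathbf 1_{\{\tau\ge s\}}\big(G_{q_s}(x_s)-G_{q_s}(x_{s-1})\big)\big]\le\frac4{M_s}.
\end{equation}

Let $W_s=(G_{q_s}+3C_1)/\log q_s$ for $s\ge1$, and $W_0=W_1$. By \eqref{G}, we have $W_s\ge0$ and $W_\tau(x_\tau)\ge1$. We claim that $W_s(x_{s-1})\le W_{s-1}(x_{s-1})$ on $\{\tau\ge s\}$. Only the case $q_s=q_{s-1}^2$ needs checking, and then \eqref{G} gives, with $\ell=\log(1/\|x_{s-1}\|)$,
\[
W_s(x_{s-1})\le\frac{\ell+4C_1}{2\log q_{s-1}}\le\frac{\ell+2C_1}{\log q_{s-1}}\le W_{s-1}(x_{s-1}).
\]
Dividing \eqref{drift2} by $\log q_s$ and summing, we get, for every $r$,
\[
\PP(\tau\le r)\le\E\,W_{\tau\wedge r}(x_{\tau\wedge r})\le W_1(1/2)+\sum_{s=1}^\f\frac4{M_s\log q_s}.
\]
By \eqref{G} and \eqref{small}, the right side is less than $1$. This contradicts $\PP(\tau<\f)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_overlap}, necessity]
Suppose that $\sum1/\varphi(s)<\f$. Let $(N_1,B_1)=(4,\{0,1\})$, and for $n\ge2$ let
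\[
M_n=2\lceil\varphi(n)\rceil,\qquad N_n=2M_n,\qquad B_n=C(M_n,2).
\]
Then $s_n=n$, $B_n\subset[0,2N_n)$, and DGC holds. Since $\{0,2,N_n+1\}\subset B_n$ for $n\ge2$, all the digit sets have greatest common divisor $1$.

Let $j_n$ be independent and uniform on $\{0,\dots,M_n-1\}$, and let $\epsilon_n=\langle j_n\rangle_2$. The measure $\nu_{>1}$ is the law of
\[
Y=\sum_{n\ge2}\frac{j_n+N_n\epsilon_n}{N_{1,n}}=\epsilon_2+\sum_{n\ge2}\frac{j_n+\epsilon_{n+1}}{N_{1,n}}.
\]
The event that $\epsilon_2=1$ and $1\le j_n\le M_n-2$ for all $n\ge2$ has probability $\frac12\prod_{n\ge2}(1-2/M_n)>0$. On this event, put $j_n'=j_n+2\epsilon_{n+1}-1$. Then $0\le j_n'<M_n$, the parity of $j_n'$ is $\epsilon_n'=1-\epsilon_n$, and $j_n'+\epsilon_{n+1}'=j_n+\epsilon_{n+1}$. So the sequence $\{j_n'\}$ represents the point $Y-1$, which therefore lies in $T_1$. Hence $\nu_{>1}(T_1\cap(T_1+1))>0$, and the no-overlap condition fails at the first level.
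\end{proof}

\section{Examples}\label{sec_ex}

We end with three examples. In the first one, the tails spread out.

\begin{example}
Let $N_n=4$ and $B_n=\{0,d_n\}$, where the $d_n$ are arbitrary odd integers with $d_n=O(n)$. These pairs are admissible, with $L=\{0,2\}$, so $\mu$ is spectral by Corollary \ref{cor_linear}. The function $\hat\nu_{>n}$ vanishes at $2/d_{n+1}$. Thus, if $|d_n|\to\f$, for instance if $d_n=2n+1$, no subsequence of $\{|\hat\nu_{>n}|\}$ is bounded away from zero on a neighbourhood of the origin.
\end{example}

The second example disproves the second assertion of the conjecture of An, Fu and Lai.

\begin{example}\label{ex_equi}
Let $M_n=2n+2$, $N_n=2M_n$ and $B_n=C(M_n,2)$. Then $\gcd(B_n)=1$, and $\mu$ is a compactly supported spectral measure by Corollary \ref{cor_linear}. We show that
\begin{equation}\label{noequi}
\sup_{k\in\Z}|\hat\nu_{>m}(\tfrac12+k)|^2\le\frac\pi{M_{m+1}},
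\end{equation}
so that no subsequence satisfies \eqref{equi}.

Suppose that $\varepsilon=|\hat\nu_{>m}(\frac12+k)|>0$, and put $y_n=(\frac12+k)/N_{m,n}$ for $n\ge m$. Then
\[
\varepsilon^2=\prod_{n>m}F_{M_n/2}(2y_n)\cos^2\pi(y_{n-1}+y_n).
\]
Each factor is at least $\varepsilon^2$, so $\|2y_n\|\le1/(\varepsilon M_n)$ for $n>m$. Hence every $y_n$ is within $1/(2\varepsilon M_{m+1})$ of a nearest point $z_n\in\frac12\Z$. We have $z_m\notin\Z$ and $z_n=0$ for large $n$, so $z_{n-1}+z_n\in\frac12+\Z$ for some $n>m$. For this $n$,
\[
\varepsilon\le|\cos\pi(y_{n-1}+y_n)|\le\frac\pi{\varepsilon M_{m+1}},
\]
which proves \eqref{noequi}.

If we replace the digit $0$ by $N_1\cdots N_n$ whenever $n$ is a square, then Corollary \ref{cor_remainder} gives a spectral measure with unbounded support.
\end{example}

The last example shows that Corollary \ref{cor_linear} is sharp up to a power of the logarithm.

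\begin{example}\label{ex_nonspectral}
Given $\varepsilon>0$, choose powers of two $M_n\ge4$ with $M_n=O(n(\log n)^{1+\varepsilon})$ and $\sum1/M_n<1$. Let $N_n=2M_n$ and $B_n=C(M_n,2)\subset[0,3M_n)$. Every pair is incomplete, and $\mu$ exists. If $\mu$ were spectral, then \eqref{moment} with $q_s=2$ and $k=1$ would give
\[
\E\cos2\pi x_s\le-1+\sum_{n=1}^\f\frac2{M_n}<1\qquad\text{for all }s.
\]
This is impossible, since $\|x_s\|\to0$ almost surely. Hence $\mu$ is not spectral.
\end{example}

\end{document}
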